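\documentclass[aps,10pt,onecolumn,amsmath,amssymb,prl]{revtex4-1}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\MA}{M_{\mathsf{A}}}
\newcommand{\MB}{M_{\mathsf{B}}}
\newcommand{\SP}{S_{\mathrm{P}}}

\begin{document}

\title{Crossover from a finite entanglement length to Page's law:\\
a closed formula and the limits of universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a closed formula for the von Neumann entanglement entropy of a superposition of randomly rotated, weakly entangled many-body states. It holds for any number of terms and any weights. Its error is controlled by the stabilizer purity of the terms, and we show that this condition cannot be dropped. For the random-matrix models of Szyniszewski and Schomerus at fixed patch size, the error is exponentially small in the subsystem size. This proves their logarithmic law for normalized terms and supplies the full crossover to Page's law. It also shows that one effective localization length cannot describe the crossover in both models, and that fluctuating norms shift the entropy by an extensive, model-dependent amount.
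\end{abstract}

\maketitle

In this paper we determine how Page's law emerges when weakly entangled states are superposed. For a Gaussian random vector, split into parts $\A$ and $\B$ of dimensions $1\ll\MA\le\MB$, this law gives the mean entanglement entropy \cite{Page}
\begin{equation}
\SP=\ln\MA-\frac{\MA}{2\MB}.
\end{equation}
Szyniszewski and Schomerus \cite{SS} extended this benchmark by adding up $N$ independent states with short-ranged entanglement. From a self-averaging argument and numerics, they concluded that the entropy exceeds that of one term by $\ln N$ until it levels off at $\SP$. Different microscopic models would then share a single length $\xi=\xi_0+2\log_2N$, and they conjectured that this extends to interpolating models. Their argument gives neither an expression for the crossover nor an error estimate.

Here, we prove one formula that covers all $N$ and all weights with vanishing error. We first state the formula and the condition for its validity, and apply it to the models of Ref.~\cite{SS}. We then give the proofs, and finally relate the result to random tensor networks.

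\emph{Setting and background.---}Consider $L$ patches of dimension $d\ge2$. Let $\A$ be any set of $n_\A$ patches, $1\le n_\A\le L/2$, and let $\B$ be its complement. A Pauli string is a product of single-patch operators $\hat X^j\hat Z^k$, $0\le j,k<d$, built from the shift $\hat X$ and the clock $\hat Z$. We study
\begin{equation}
|\psi\rangle=\sum_{\alpha=1}^N\sqrt{w_\alpha}\,e^{i\theta_\alpha}P_\alpha|\phi_\alpha\rangle,\qquad \sum_\alpha w_\alpha=1,
\label{eq:state}
\end{equation}
where the phases $\theta_\alpha$ and strings $P_\alpha$ are independent and uniform. The weights $w_\alpha$ and unit vectors $\phi_\alpha$ are fixed and arbitrary, with Schmidt rank at most $r$. We write $\rho$ for the normalized reduced state of $\psi$ on $\A$, and $S=-\tr\rho\ln\rho$.

Two properties of the terms enter. The first is the list of pooled Schmidt weights $p_j=w_\alpha\lambda_{\alpha i}$, where $\lambda_{\alpha i}$ are the nonzero Schmidt probabilities of $\phi_\alpha$. We put $I_q=\sum_jp_j^q$ and $H=-\sum_jp_j\ln p_j$. The second is the stabilizer purity \cite{LOH},
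\begin{equation}
\kappa_\A(\phi)=\frac1{\MA}\sum_{Q\text{ on }\A}|\langle\phi|Q|\phi\rangle|^4,\qquad
\kappa=\sum_\alpha w_\alpha\Big[\kappa_\A(\phi_\alpha)+\frac{\MA}{\MB}\kappa_\B(\phi_\alpha)\Big],
\end{equation}
where $Q$ runs over Pauli strings. One has $1/\MA\le\kappa_\A\le1$, with $\kappa_\A=1$ for a basis state.

The closest recent work on superpositions is that of Quinn, Heath, and Kells \cite{QHK}. They obtained the $\ln N$ gain for general ensembles, including the von Neumann form $S\approx H$, in the regime where the terms are orthogonal on both sides of the cut. Kells \emph{et al.}~\cite{KQHU} gave the mean purity for all $N$ and all weights; see also Ref.~\cite{SAP}. As Theorem~\ref{thm:converse} shows, the mean purity does not fix $S$ in the crossover. Superpositions of basis states are treated in Refs.~\cite{LSL,Sparse}, and sums of projectors onto random product vectors in Refs.~\cite{AHH,Yuan}. The self-consistent equation that we find is known for products of Gaussian matrices \cite{Burda,ZPNC,Cheng}, and our proof uses the classical removal of one term from a resolvent \cite{MP}. What is new is the entropy with vanishing error for unrestricted weights, the criterion in terms of $\kappa$, and the consequences for local models.

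\emph{Main features.---}Define
\begin{equation}
F(s)=\sum_j\frac{p_j}{p_j+s},\qquad
u(x)=\Big(1-\frac x{\MA}\Big)\Big(1-\frac x{\MB}\Big),\qquad
U(x)=\int_0^{\min(x,\MA)}u(y)\,dy .
\end{equation}
The generalized Page law is the explicit integral
\begin{equation}
\Phi=\int_0^\infty\Big[U\big(F(s)\big)-\frac1{1+s}\Big]ds .
\label{eq:Phi}
\end{equation}
Below, $C$ and $c$ denote positive constants that may change from line to line.

\begin{theorem}\label{thm:main}
Let $\delta=(r^3\kappa)^{1/7}$. With an absolute constant $C$,
\begin{equation}
\E|S-\Phi|\le C\delta\ln\MA .
\label{eq:main}
\end{equation}
For equal weights $w_\alpha=1/N$ and $\delta\le1$, the factor $\ln\MA$ can be replaced by $\ln[(2+2r)/\delta]$. Moreover, for every $t>0$,
\begin{equation}
\E\Big|\tr\frac{\rho}{\rho+t}-\tau_*(t)\Big|\le\frac{C\delta}{t},
\label{eq:spectrum}
\end{equation}
where $\tau_*$ is the unique solution in $(0,\MA)$ of $\tau_*=F\big(t/u(\tau_*)\big)$.
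\end{theorem}

For product terms of equal weight, the integral is elementary. If $m_1\le m_2\le m_3$ are the numbers $N,\MA,\MB$ in increasing order, then
\begin{equation}
\Phi=\ln m_1-\frac{m_1}{2m_2}-\frac{m_1}{2m_3}+\frac{m_1^2}{6m_2m_3}.
\label{eq:product}
\end{equation}
The number of terms thus acts as a third Hilbert-space dimension. Page's law follows for $N\to\infty$. At $N=\MA=\MB$ the deficit is $5/6$, the Fuss--Catalan value \cite{ZPNC}.

For general weights, $\Phi$ interpolates between $H$ and $\SP$. For every $0<\gamma<1$,
\begin{equation}
0\le H-\Phi\le\frac{I_{1-\gamma}\MA^{-\gamma}}{\gamma(1-\gamma)},\qquad
0\le\SP-\Phi\le\frac{1+\gamma}{\gamma}\big(I_{1+\gamma}\MA^\gamma\big)^{1/(1+\gamma)} .
\label{eq:limits}
\end{equation}
If the largest weight obeys $\MA p_{\max}\le1/2$, then more precisely
\begin{equation}
\SP-\Phi=\frac{\MA I_2}{2}\Big(1-\frac{\MA}{3\MB}\Big)\big[1+O(\MA p_{\max})\big].
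\label{eq:approach}
\end{equation}

The condition on the stabilizer purity is sharp in the following sense.

\begin{theorem}\label{thm:converse}
Let the weights be equal and let all $\phi_\alpha$ be the same vector $\phi_\A\otimes\phi_\B$. Suppose that $\MA\to\infty$ and $\MA/\MB\to0$. Then $\sup_N\E|S-\Phi|\to0$ if and only if $\kappa_\A\to0$. If $\kappa_\A\ge\kappa_0>0$ and $N/\MA\to\kappa_0/24$, then $\liminf\E(\Phi-S)\ge\kappa_0^2/576$.
\end{theorem}

All these ensembles have the same mean purity before normalization, and all are statistically complete in the sense of Ref.~\cite{SS}, $\E|\psi\rangle\langle\psi|\propto\openone$. Neither property therefore makes the crossover universal.

\emph{Application to local models.---}The terms of the structured and unstructured models of Ref.~\cite{SS} are
\begin{equation}
\tilde\phi_{a_1\ldots a_L}=\prod_{\langle kl\rangle}V^{kl}_{a_ka_l}
\qquad\text{and}\qquad
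\tilde\phi_{a_1\ldots a_L}=\prod_k\chi^k_{a_k},
\label{eq:models}
\end{equation}
with independent standard complex Gaussian entries, drawn afresh for every $\alpha$. There the bonds $\langle kl\rangle$ form an open chain. We allow any graph with bounded coordination number and no isolated patch. We also allow the interpolating bond matrices $V=\cos\vartheta\,V_0+\sin\vartheta\,\chi\chi'^{T}$, with independent Gaussian $V_0,\chi,\chi'$.

Reference~\cite{SS} writes the sum without normalizing its terms, while its argument treats their norms as equal. We therefore consider both conventions. With $Z_\alpha=\|\tilde\phi_\alpha\|^2$ and $\phi_\alpha=\tilde\phi_\alpha/\sqrt{Z_\alpha}$, the \emph{normalized} model has $w_\alpha=1/N$, and the \emph{bare} model has $w_\alpha=Z_\alpha/\sum_\beta Z_\beta$.

\begin{theorem}\label{thm:local}
In each of these models, normalized or bare, and for every $N$ and $\A$,
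\begin{equation}
\E|S-\Phi|\le Cr^{3/7}e^{-cn_\A}.
\end{equation}
Here $\Phi$ is evaluated on the pooled weights of the realization, and $r=d^{\,b}$ if $b$ bonds are cut ($r=1$ in the unstructured model). The constants depend only on $d$, $\vartheta$, and the maximal coordination number.
\end{theorem}

The same formula thus governs all these models. It includes single-spin patches, higher dimensions, and disconnected subsystems whose boundary is small compared with their volume. Whether it reduces to a single length is a separate question. We answer it for the two models \eqref{eq:models} on a chain with one cut and fixed $d$.

\begin{corollary}\label{cor:normalized}
Let $S_1$ be the mean entropy of one term, and let $e^{-S_2}=\E\sum_i\lambda_i^2$. In the normalized models, up to $O(e^{-cn_\A})$,
\begin{align}
\E S&=\ln N+S_1+O\big(\sqrt{N/\MA}\big),\label{eq:meso}\\
\E S&=\SP-\frac{\MA}{2Ne^{S_2}}\Big(1-\frac{\MA}{3\MB}\Big)\big[1+O(\MA/N)\big]\qquad(N\ge2\MA).\label{eq:erg}
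\end{align}
In the unstructured model $S_1=S_2=0$. In the structured model both converge as $n_\A\to\infty$, to limits with $S_1>S_2$. Hence there is no constant $a$ such that the structured model with $N$ terms and the unstructured model with $aN$ terms have asymptotically equal mean entropies at every fixed $N/\MA$.
\end{corollary}

Equation~\eqref{eq:meso} proves the logarithmic law of Ref.~\cite{SS}. However, the offset $\xi_0$ that matches the two models below the crossover differs from the one that matches them above it. In the bare models the difference is much larger.

\begin{corollary}\label{cor:bare}
Let $z=Z/\E Z$, $D=\E[z\ln z]$, and $\hat S_1=\E[zS(\phi)]\in[0,\ln d]$, where $S(\phi)$ is the entropy of one term. Fix $\epsilon>0$. In the bare models, in probability as $n_\A\to\infty$,
\begin{equation}
S=\begin{cases}
\ln N-D+\hat S_1+o(1), & \epsilon L\le\ln N-D\le\ln\MA-\epsilon L,\\
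\SP+o(1), & \ln N-D\ge\ln\MA+\epsilon L .
\end{cases}
\label{eq:bare}
\end{equation}
With $\nu(y)=\Gamma'(y+1)/\Gamma(y+1)-\ln y>0$, the unstructured model has $D=L\nu(d)$. The structured model has
\begin{equation}
\nu(d^2)\le\frac{D}{L-1}\le\nu(d)-c .
\label{eq:D}
\end{equation}
\end{corollary}

For spins, $\nu(2)\approx0.230$ and $\nu(4)\approx0.120$. The offset $\xi_0$ then contains the extensive contribution $-2D/\ln2$, and at equal $N$ the entropies of the two bare models can differ by an amount proportional to $L$. The mechanism is that of the random energy model \cite{Derrida}, which also governs sums of random matrix products \cite{HH}.

\emph{Derivation of the entropy formula.---}We prove Theorem~\ref{thm:main} in six steps. The norms $\|\cdot\|_1$, $\|\cdot\|_2$, and $\|\cdot\|$ are the trace, Hilbert--Schmidt, and operator norms. We assume $\delta\le1$ until the end, and note that $\delta\ge\MA^{-1/7}$.

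(i) \emph{Averages over strings.} Regard $\psi$ as an $\MA\times\MB$ matrix $\Psi=\sum_\alpha W_\alpha$. Each $W=W_\alpha$ is a fixed matrix multiplied by a uniform phase and by independent uniform strings on the left and right. Averaging over conjugation by strings replaces a matrix by its normalized trace times $\openone$. For fixed $Y$, this gives
\begin{equation}
\E W=0,\qquad
\E|\tr W^\dagger Y|^2=\frac{\|W\|_2^2\|Y\|_2^2}{\MA\MB},\qquad
\E\|W^\dagger YW^\dagger\|_2^2=\frac{\|W\|_2^4\|Y\|_2^2}{\MA\MB}.
\label{eq:twirl}
\end{equation}
The phases pair up the terms, so $\mathcal N=\|\psi\|^2$ and $\Psi$ obey
\begin{equation}
\E\mathcal N=1,\qquad \E(\mathcal N-1)^2\le\frac1{\MA\MB},\qquad \E\tr(\Psi\Psi^\dagger)^2\le I_2+\frac2{\MA}.
\label{eq:norm}
\end{equation}
Next let $Y=\sum_Qy_QQ$ act on $\A$, and let $\sigma$ be the reduced state of $\phi_\alpha$. The phases in $P^\dagger QP\propto Q$ are orthonormal characters of $P$. Therefore
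\begin{equation}
\E\|W^\dagger YW\|_2^2=w_\alpha^2\sum_Q|y_Q|^2c_Q,\qquad c_Q=\tr\sigma Q\sigma Q^\dagger,\qquad \sum_Qc_Q^2=\MA\kappa_\A(\phi_\alpha).
\label{eq:magic}
\end{equation}
The last identity is Parseval's, because $c_Q$ is the Fourier transform of $|\tr\sigma Q'|^2/\MA$ with respect to these characters. The same holds on $\B$.

(ii) \emph{Removing one term.} Fix $t\ge\delta/\MA$, put $v_\alpha=W_\alpha/\sqrt t$, and define
\begin{equation}
J_\alpha=\begin{pmatrix}0&v_\alpha\\-v_\alpha^\dagger&0\end{pmatrix},\qquad
G=\Big(1+\sum_\alpha J_\alpha\Big)^{-1}=\begin{pmatrix}G_\A&-K\\K^\dagger&G_\B\end{pmatrix}.
\end{equation}
Here $G_\A=t(t+\Psi\Psi^\dagger)^{-1}$, $G_\B=t(t+\Psi^\dagger\Psi)^{-1}$, and $K=\sqrt t\,\Psi(t+\Psi^\dagger\Psi)^{-1}$. Thus $\|G\|\le1$ and $\|K\|\le1/2$. The quantity $\tau=\tr\Psi\Psi^\dagger(t+\Psi\Psi^\dagger)^{-1}$ satisfies
\begin{equation}
\tau=\MA-\tr G_\A=\MB-\tr G_\B=\tfrac12\sum_\alpha\tr J_\alpha G .
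\end{equation}
Let $\bar\tau=\E\tau$, $g_\A=1-\bar\tau/\MA$, $g_\B=1-\bar\tau/\MB$, and $\bar u=u(\bar\tau)=g_\A g_\B$. Let $\bar G$ be the block-scalar matrix $\operatorname{diag}(g_\A,g_\B)$. Jensen's inequality and $\E\mathcal N=1$ give $1\ge g_\B\ge g_\A\ge t\MA/(1+t\MA)\ge\delta/2$. Since $\bar G^{1/2}J_\alpha\bar G^{1/2}$ is anti-Hermitian, conjugation by $\bar G^{1/2}$ shows that
\begin{equation}
\|(1+J_\alpha\bar G)^{-1}\|\le\sqrt{2/\delta}.
\end{equation}

Let $G_\alpha$ and $K_\alpha$ be defined with term $\alpha$ deleted, and let $\Delta_\alpha=G_\alpha-\bar G$. These are independent of term $\alpha$. The identity $G=G_\alpha-G_\alpha J_\alpha G$ gives
\begin{equation}
J_\alpha G=(1+J_\alpha\bar G)^{-1}\big[J_\alpha G_\alpha-J_\alpha\Delta_\alpha J_\alpha G\big].
\label{eq:cavity}
\end{equation}
Dropping the index $\alpha$ and writing $\tilde v=v(1+\bar uv^\dagger v)^{-1}$, we find by block multiplication
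\begin{equation}
(1+J\bar G)^{-1}J=\begin{pmatrix}g_\B\tilde vv^\dagger&\tilde v\\-\tilde v^\dagger&g_\A\tilde v^\dagger v\end{pmatrix},\qquad
J\Delta J=\begin{pmatrix}-v\Delta_\B v^\dagger&vK^\dagger v\\-v^\dagger Kv^\dagger&-v^\dagger\Delta_\A v\end{pmatrix}.
\label{eq:blocks}
\end{equation}
Now take the trace of Eq.~\eqref{eq:cavity}. Its first term has three parts. The matrix $\bar G$ contributes $2\bar u\tr\tilde vv^\dagger$. The off-diagonal blocks contribute $2\operatorname{Re}\ell_\alpha$, with $\ell_\alpha=\tr\tilde v_\alpha^\dagger K_\alpha$. The diagonal blocks of $\Delta$ contribute at most $\|v^\dagger\Delta_\A v\|_1+\|v\Delta_\B v^\dagger\|_1\le\|J\Delta J\|_1$ in modulus. The second term is at most $\sqrt{2/\delta}\,\|J\Delta J\|_1$ in modulus. As $J\Delta J$ has rank at most $2r$, summation over $\alpha$ yields
\begin{equation}
\big|\tau-F(t/\bar u)\big|\le\Big|\sum_\alpha\ell_\alpha\Big|+C\sqrt{r/\delta}\,\sum_\alpha\|J_\alpha\Delta_\alpha J_\alpha\|_2 .
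\label{eq:errors}
\end{equation}

(iii) \emph{The quadratic error.} Expand the $\A$ block of $\Delta_\alpha$ as $\sum_Qy_QQ$. This block has norm at most one, so $\sum_Q|y_Q|^2\le1$. Deleting a term $\beta$ changes a resolvent by at most $\|J_\beta\|_1\le2\sqrt{rw_\beta/t}$ in trace norm. We use the Efron--Stein inequality \cite{ES}: $\operatorname{Var}f\le\sum_\beta\E|f-f_\beta|^2$ for a function $f$ of independent variables, whenever $f_\beta$ does not depend on variable $\beta$. It gives $\operatorname{Var}y_Q\le4r/(t\MA^2)$.

Invariance under strings gives $\E y_Q=0$ for $Q\ne\openone$, and the deletion bound gives $|\E y_{\openone}|\le2\sqrt{r/t}/\MA$. Hence $\E|y_Q|^2\le8r/(t\MA^2)$ for all $Q$. By the Cauchy--Schwarz inequality and Eq.~\eqref{eq:magic},
\begin{equation}
\sum_Qc_Q\E|y_Q|^2\le\Big(\sum_Qc_Q^2\Big)^{1/2}\Big(\max_Q\E|y_Q|^2\sum_Q\E|y_Q|^2\Big)^{1/2}\le\Big(\frac{8r\kappa_\A}{t\MA}\Big)^{1/2}.
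\end{equation}
The $\B$ block is analogous. For the off-diagonal blocks we use Eq.~\eqref{eq:twirl} with $\|K_\alpha\|_2^2\le\MA/4$. Together,
\begin{equation}
\E\|J_\alpha\Delta_\alpha J_\alpha\|_2^2\le\frac{w_\alpha^2}{t^2}\Big[\Big(\frac{8r\kappa_\A}{t\MA}\Big)^{1/2}+\Big(\frac{8r\kappa_\B}{t\MB}\Big)^{1/2}+\frac1{2\MB}\Big],
\end{equation}
with $\kappa_\A,\kappa_\B$ evaluated on $\phi_\alpha$. We now use $t\MA\ge\delta$, $1/\MB\le\kappa_\A\le1$, and concavity of the fourth root. The last term of Eq.~\eqref{eq:errors} then has mean at most $C\delta^{-3/4}(r^3\kappa)^{1/4}/t=C\delta/t$.

(iv) \emph{The linear error.} Let $\ell_\alpha^\beta$ be $\ell_\alpha$ with term $\beta$ also deleted from $K_\alpha$, keeping $\bar u$ fixed. Both vanish on averaging over term $\alpha$. Hence, for $\alpha\ne\beta$,
\begin{equation}
\E\,\ell_\alpha\ell_\beta^*=\E\,(\ell_\alpha-\ell_\alpha^\beta)(\ell_\beta-\ell_\beta^\alpha)^* .
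\end{equation}
Equation~\eqref{eq:twirl} also applies to $\tilde v_\alpha$, which has $\|\tilde v_\alpha\|_2^2\le w_\alpha/t$. Further, $\E\|K_\alpha\|_2^2\le1/t$, and deleting term $\beta$ changes $K_\alpha$ by at most $\|J_\beta\|_2=\sqrt{2w_\beta/t}$ in Hilbert--Schmidt norm. Therefore
\begin{equation}
\E\Big|\sum_\alpha\ell_\alpha\Big|^2\le\frac{\sum_\alpha w_\alpha+2\sum_{\alpha\ne\beta}w_\alpha w_\beta}{t^2\MA\MB}\le\frac{3\delta^2}{t^2}.
\end{equation}
We conclude that $\E|\tau-F(t/\bar u)|\le C\delta/t$.

(v) \emph{Stability.} The function $h(x)=F(t/u(x))$ decreases on $[0,\MA]$ from a positive value to zero. It therefore has a unique fixed point $\tau_*$, and
\[
|\bar\tau-\tau_*|\le|\bar\tau-h(\bar\tau)|\le\E|\tau-h(\bar\tau)|\le C\delta/t .
\]
It follows that $\E|\tau-\tau_*|\le C\delta/t$. For $t<\delta/\MA$ this is trivial, since $\tau,\tau_*\in[0,\MA]$. Finally, $\tau_\rho=\tr\rho(\rho+t)^{-1}$ differs from $\tau$ by at most $|\mathcal N-1|/t$. With Eq.~\eqref{eq:norm}, this proves Eq.~\eqref{eq:spectrum}.

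(vi) \emph{Integration over scales.} The entropy is $S=\int_0^\infty[\tau_\rho-(1+t)^{-1}]\,dt$. We first show that replacing $\tau_\rho$ by $\tau_*$ gives $\Phi$. Let $s(x)$ be the inverse of $F$, set to zero for $x\ge F(0^+)$. Since $1/(1+s)\le F(s)\le1/s$, we have $0\le1/x-s(x)\le1$. For $0<x<\MA$, the condition $\tau_*(t)>x$ is equivalent to $t<u(x)s(x)$. Thus
\begin{equation}
\int_0^\Lambda\tau_*\,dt=\int_0^{\MA}\min(\Lambda,us)\,dx,\qquad
\int_0^\Lambda U(F(s))\,ds=\int_0^{\MA}\min(u\Lambda,us)\,dx .
\end{equation}
The integrands on the right differ only for $x<1/\Lambda$, and there by at most $\Lambda(1-u)\le2\Lambda x/\MA$. The difference of the integrals therefore vanishes as $\Lambda\to\infty$. Comparison with $\int_0^{\MA}\min(\Lambda,1/x)\,dx=1+\ln(\MA\Lambda)$ gives
\begin{equation}
\Phi=\int_0^\infty\Big[\tau_*-\frac1{1+t}\Big]dt=1+\ln\MA+\int_0^{\MA}\Big[u(x)s(x)-\frac1x\Big]dx .
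\label{eq:Phi2}
\end{equation}

It remains to integrate $\E|\tau_\rho-\tau_*|$. Both quantities lie between $0$ and $m=\min(\MA,Nr)$. For large $t$ we use $0\le1/t-\tau_\rho\le\tr\rho^2/t^2$. Equation~\eqref{eq:norm} gives $\E\tr\rho^2\le C(I_2+1/\MA)$, on treating the event $\mathcal N<1/2$ by Chebyshev's inequality. The fixed-point equation and $u(\tau_*)\ge1-2/(t\MA)$ give $0\le1/t-\tau_*\le(I_2+2/\MA)/t^2$. With $\Omega=1+mI_2$, we obtain
\begin{equation}
\E|S-\Phi|\le\int_0^\infty\min\Big\{m,\frac{C\delta}t,\frac{C\Omega}{mt^2}\Big\}dt\le C\delta\ln\frac{2\Omega}{\delta},
\end{equation}
where we split the integral at $\delta/m$ and $\Omega/(m\delta)$. In general $\Omega\le1+\MA$, and for equal weights $\Omega\le1+r$. This proves the theorem for $\delta\le1$.

For $\delta>1$, Eq.~\eqref{eq:spectrum} holds because $\tau_\rho,\tau_*\in[0,1/t]$. Equation~\eqref{eq:main} holds because $S$ and $\Phi$ both lie in $[-1/\MA,\ln\MA]$. For $\Phi$, this follows from $1/(1+s)\le F\le1/s$ and $U(x)\ge x-x^2/\MA$. \hfill$\square$

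\emph{Limiting forms and the converse.---}For equal product terms, $s(x)=\max(1/x-1/N,0)$. Equation~\eqref{eq:Phi2} then becomes
\[
\Phi=1+\ln m_1+\int_0^{m_1}\Big[\prod_{i=1}^3(1-x/m_i)-1\Big]\frac{dx}{x},
\]
which is Eq.~\eqref{eq:product}. Setting $F=1/s$ instead gives $\SP$.

For the first bound in Eq.~\eqref{eq:limits}, write $H-\Phi=\int_0^\infty[F-U(F)]\,ds$. Use $0\le F-U(F)\le\min(F,F^2/\MA)$ and $F\le\min(I_{1-\gamma}s^{\gamma-1},1/s)$, and split at $s=1/\MA$. For the second, write $\SP-\Phi=\int_0^\infty[U(1/s)-U(F)]\,ds$. This integrand is nonnegative and at most $\min(\MA,1/s-F)\le\min(\MA,I_{1+\gamma}s^{-1-\gamma})$.

For Eq.~\eqref{eq:approach}, write $\SP-\Phi=\int_0^{\MA}u(x)[1/x-s(x)]\,dx$. Since $F(0^+)\ge1/p_{\max}>\MA$, throughout this range
\begin{equation}
\frac1x-s=\frac{\sum_jp_j^2/(p_j+s)}{\sum_jp_j/(p_j+s)}\le p_{\max}.
\end{equation}
Hence $s\ge1/(2\MA)$, and the ratio equals $I_2[1+O(\MA p_{\max})]$. Integrating $u$ gives the claim.

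We turn to Theorem~\ref{thm:converse}. Sufficiency follows from the equal-weight case of Theorem~\ref{thm:main}. For necessity it is enough, after passing to a subsequence, to prove the last statement. Let $N/\MA\to x<1$, and let $\sigma_\alpha$ be the projectors onto the rotated copies of $\phi_\A$. By Eq.~\eqref{eq:norm}, $\E S\le-\E\tr\Psi\Psi^\dagger\ln\Psi\Psi^\dagger+o(1)$. The phase average of $\Psi\Psi^\dagger$ is $N^{-1}\sum_\alpha\sigma_\alpha$, so concavity gives
\begin{equation}
\E S\le\ln N-N^{-1}\E\tr(1+R)\ln(1+R)+o(1).
\end{equation}
Here $1+R$ is the Gram matrix of these copies, and $R$ has zero diagonal.

The moment $\tr R^k$ is the sum of $\tr\sigma_{\alpha_1}\cdots\sigma_{\alpha_k}$ over cyclic words with distinct neighbors. A projector that occurs once averages to $\openone/\MA$, and $\E\tr(\sigma_1\sigma_2)^2=\kappa_\A/\MA$. For $k=2,3,4,5$, the values of $N^{-1}\E\tr R^k$ are therefore
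\begin{equation}
x,\qquad x^2,\qquad x\kappa_\A+2x^2+x^3,\qquad 5x^2\kappa_\A+5x^3+x^4,
\end{equation}
up to $o(1)$. The sixth derivative of $(1+y)\ln(1+y)$ is positive, so this function is at least $y+y^2/2-y^3/6+y^4/12-y^5/20$ for $y\ge-1$. It follows that
\[
\E S\le\ln N-x/2-x\kappa_\A/12+x^2+o(1),
\]
whereas $\Phi=\ln N-x/2+o(1)$. Taking $x=\kappa_0/24$ completes the proof. \hfill$\square$

\emph{Derivation for the local models.---}The law of $\tilde\phi$ is invariant under a global phase and under every Pauli string. Indeed, $\hat Z$ on a patch multiplies one incident bond matrix by phases, and $\hat X$ permutes the rows or columns of all incident ones. We may thus insert the rotations of Eq.~\eqref{eq:state} and apply Theorem~\ref{thm:main} conditionally on the $\tilde\phi_\alpha$. By Jensen's inequality, Theorem~\ref{thm:local} follows once we show that $\E\sum_\alpha w_\alpha\kappa_\A(\phi_\alpha)\le e^{-cn_\A}$, and likewise for $\B$.

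We first show that the stabilizer purity is bounded by its largest value after a measurement in the patch basis. Related monotonicity results appear in Ref.~\cite{LB}. We use the known connection to Gowers norms \cite{AD}. For functions $f_e$ on $\mathbb Z_d^n$, indexed by $e\in\{0,1\}^3$, the Gowers--Cauchy--Schwarz inequality \cite{Gowers} states that
\begin{equation}
\Big|\sum_{x,h_1,h_2,h_3}\prod_e\mathcal C^{|e|}f_e(x+e\cdot h)\Big|\le\prod_e\|f_e\|_{U^3}.
\label{eq:gcs}
\end{equation}
Here $\mathcal C$ is complex conjugation, and $\|f\|_{U^3}^8$ is the sum on the left with all $f_e=f$. Parseval's identity for the clock part of the strings gives $\|f\|_{U^3}^8=\|f\|_2^8\kappa_{\rm tot}(f)$, where $\kappa_{\rm tot}\le1$ is the stabilizer purity of $f/\|f\|_2$ on all its patches.

Decompose $f=\sum_{\mathbf a}|\mathbf a\rangle\otimes f_{\mathbf a}$ over the configurations of some of the patches, and put $g(\mathbf a)=\|f_{\mathbf a}\|_{U^3}$. Applying Eq.~\eqref{eq:gcs} to the remaining patches gives $\|f\|_{U^3}\le\|g\|_{U^3}\le\|g\|_2$. Therefore $\kappa_{\rm tot}(f)\le\max_{\mathbf a}\kappa_{\rm tot}(f_{\mathbf a})$. Also, $\kappa_\A^{1/4}$ is a norm of the reduced state. Hence $\kappa_\A(\phi)$ is at most the largest $\kappa_{\rm tot}$ among the states obtained by fixing the configuration of $\B$.

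Choose a set $\mathcal I\subset\A$ of at least $cn_\A$ mutually nonadjacent patches, and fix the configuration of all other patches. What remains is a product state, with amplitudes $\prod_lV^{kl}_{a\,a_l}$ (or $\chi^k_a$) on patch $k\in\mathcal I$. Since $\kappa_{\rm tot}$ is multiplicative,
\begin{equation}
\kappa_\A(\phi)\le\prod_{k\in\mathcal I}q_k,
\end{equation}
where $q_k$ is the largest single-patch stabilizer purity over the configurations of the neighbors of $k$. The number $q_k$ depends only on the set $\mathcal V_k$ of matrices (or the vector) attached to $k$, and these sets are disjoint. Each single-patch vector has a density on $\mathbb C^d$, so almost surely $0<|\langle\hat Z\rangle|<1$. Comparison with $\sum_Q|\langle Q\rangle|^2=d$ shows that $q_k<1$ almost surely.

The weights may be correlated with the $q_k$, which we handle as follows. We have $\E\sum_\alpha w_\alpha\kappa_\A(\phi_\alpha)=\E[\omega(Z)\kappa_\A(\phi)]$. Here $\omega=1$ for normalized terms, and $\omega(Z)=N\E_Y[Z/(Z+Y)]$ for bare terms, with $Y$ the sum of the other $N-1$ squared norms. In both cases $\E\omega=1$, $\omega$ is nondecreasing, and $\omega(Z)/Z$ is nonincreasing.

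Let $b_-$ and $b_+$ be the products, over the members of $\mathcal V_k$, of their smallest and largest squared moduli. Let $Z_0$ be $Z$ with all entries in $\mathcal V_k$ set to one. Then $b_-Z_0\le Z\le b_+Z_0$, so
\[
\min(1,b_-)\le\omega(Z)/\omega(Z_0)\le\max(1,b_+).
\]
Under the law weighted by $\omega$, the conditional mean of $1-q_k$ given all variables outside $\mathcal V_k$ is thus at least
\begin{equation}
\frac{\E[(1-q_k)\min(1,b_-)]}{\E\max(1,b_+)}\ge c>0,
\end{equation}
uniformly in $N$ and $L$. Conditioning on one $k$ at a time gives $\E[\omega\prod_kq_k]\le(1-c)^{|\mathcal I|}$. This proves Theorem~\ref{thm:local}. \hfill$\square$

For Corollary~\ref{cor:normalized}, note that $\E H=\ln N+S_1$, $I_{1/2}\le\sqrt{Nd}$, $\E I_2=e^{-S_2}/N$, and $p_{\max}\le1/N$. Equations~\eqref{eq:meso} and \eqref{eq:erg} then follow from Eqs.~\eqref{eq:limits} and \eqref{eq:approach}.

In the structured chain, put $T^k_{ab}=|V^{k,k+1}_{ab}|^2$, and let $\pi^k$ be the probability vector proportional to $(1,\ldots,1)T^1\cdots T^{k-1}$. For a cut after patch $k$, the $\lambda_i$ are the normalized squared singular values of the matrix $\sqrt{\pi^k_a}\,V^{k,k+1}_{ab}\sqrt{\pi'_b}$, where $\pi'$ is the analogous vector from the right. A positive matrix maps the positive cone to a set of finite diameter in Hilbert's projective metric, and contracts this metric strictly \cite{Birkhoff}. Reversing the order of the independent factors therefore shows that $\pi^k$ and $\pi'$ converge in law to strictly positive vectors.

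The limiting matrix has a density, so its singular values are almost surely unequal. Jensen's inequality then gives $S_1>S_2$ in the limit. Matching the two models as $N/\MA\to0$ requires $a=e^{S_1}$, while matching them as $N/\MA\to\infty$ requires $a=e^{S_2}$. These conditions are incompatible. \hfill$\square$

For Corollary~\ref{cor:bare}, we begin with $D$. A gamma variable of shape $n$, divided by $n$, is a variable $y$ with $\E[y\ln y]=\nu(n)$. In the unstructured model $z$ is a product of $L$ independent such variables with $n=d$, so $D=L\nu(d)$.

In the structured model, adding a patch multiplies the value $z_k$ for $k$ patches by $y=\sum_a\pi^k_a\eta_a/d$. The row sums $\eta_a$ of $T^k$ are independent gamma variables of shape $d$. Thus $D$ increases by $\E[z_k\,j(\pi^k)]$, where $j(\pi)=\E[y\ln y]$ at fixed $\pi$. The function $j$ is symmetric and strictly convex. It lies between $\nu(d^2)$, attained at the uniform vector, and $\nu(d)$, attained only at the vertices of the simplex.

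The law weighted by $z$ has a simple description. Choose a uniform configuration, give the squared moduli that it uses a gamma law of shape two, and leave the others exponential, all independently. The law of $z$ does not depend on the chosen configuration. Under the law weighted by $z_k$, all entries of $T^{k-1}$ therefore lie in $[1,2]$ with probability bounded below. In that event $\min_a\pi^k_a\ge1/(2d)$, and $j(\pi^k)\le\nu(d)-c$. Since $\pi^1$ is uniform, this proves Eq.~\eqref{eq:D}.

Under the same weighted law, $\ln z$ has mean $D$. Resampling one matrix or vector changes $\ln z$ by at most the largest change in the logarithm of one of its squared moduli. This change has a finite exponential moment. Revealing the matrices one at a time thus gives centered increments with bounded conditional exponential moments, so for all sufficiently small $\gamma>0$,
\begin{equation}
\E z^{1\pm\gamma}\le e^{\pm\gamma D+C\gamma^2L}.
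\label{eq:moments}
\end{equation}

Fix $\gamma$ small in terms of $\epsilon$ and $d$. The von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum_\alpha y_\alpha|^{1+\gamma}\le2\sum_\alpha\E|y_\alpha|^{1+\gamma}$ for independent centered $y_\alpha$. By Eq.~\eqref{eq:moments} and the Cauchy--Schwarz inequality, the moments of order $1+\gamma$ of $z$, $z\ln z$, and $zS(\phi)$ are at most $CL^2e^{\gamma D+C\gamma^2L}$. If $\ln N\ge D+\epsilon L$, their sample means are therefore exponentially close to $1$, $D$, and $\hat S_1$, with probability tending to one. Consequently,
\begin{equation}
H=\ln\sum_\alpha z_\alpha+\frac{\sum_\alpha z_\alpha[S(\phi_\alpha)-\ln z_\alpha]}{\sum_\alpha z_\alpha}=\ln N-D+\hat S_1+o(1).
\end{equation}
Markov's inequality and Eq.~\eqref{eq:moments} also give $I_{1\pm\gamma}\le e^{\mp\gamma(\ln N-D)+\gamma\epsilon L/2}$ with probability tending to one. In the two ranges of Eq.~\eqref{eq:bare}, the first and second bound of Eq.~\eqref{eq:limits} respectively tend to zero. Theorem~\ref{thm:local} completes the proof. \hfill$\square$

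\emph{Relation to tensor networks.---}A sum of $N$ structured terms is a matrix-product state with block-diagonal tensors of bond dimension $Nd$. Our result says that its entropy is asymptotically that of a much simpler network: two random tensors joined by one link with spectrum $p_j$.

This network is itself a case of Eq.~\eqref{eq:state}, with $r=1$, $w_j=p_j$, and independent Haar-random unit vectors on $\A$ and $\B$. For such a vector on $\A$, the standard estimate $\E|\langle Q\rangle|^4\le C/\MA^2$ holds for every string $Q\ne\openone$, and likewise on $\B$. Thus $\E\kappa\le C/\MA$, and Eq.~\eqref{eq:main} gives its entropy with error $O(\MA^{-1/7}\ln\MA)$ for every link spectrum.

Akers and Penington \cite{AP} computed the entropy for competing cuts with a broad spectrum up to $O(1)$, using an approximate resolvent. Cheng \emph{et al.}~\cite{Cheng} treated more general networks rigorously. They obtained free products for spectra of bounded variation, and the entropy up to a logarithmically growing error for broad spectra. For the two-tensor network, Eq.~\eqref{eq:Phi} covers both regimes with vanishing error.

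\emph{Conclusions.---}In summary, the entanglement entropy of a random superposition of weakly entangled states is given by Eq.~\eqref{eq:Phi}, provided that the terms have small stabilizer purity. The models of Ref.~\cite{SS} and their interpolations satisfy this condition at fixed patch size. What they share is the functional $\Phi$. It reduces to a single length for normalized terms below the crossover, but in general it retains the distribution of the Schmidt weights.

These results are asymptotic. We have not optimized the constants or the exponent $1/7$, so the bounds are not quantitative for the short chains used in exact diagonalization. Theorem~\ref{thm:local} also covers bare terms outside the ranges of Eq.~\eqref{eq:bare}, where we have not evaluated $\Phi$. Whether eigenstates of disordered chains follow Eq.~\eqref{eq:Phi} remains open, and the dependence on the cut in Eq.~\eqref{eq:product} offers a direct way to test this.

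\end{document}
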